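\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\ee{\varepsilon}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{nonumtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A nearly lossless Balog--Szemer\'edi--Gowers theorem]
{A Nearly Lossless Almost All Balog--Szemer\'edi--Gowers Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B$ be $N$-element subsets of an abelian group, and suppose that all but
$\delta N^2$ of the pairs $(a,b)$ have their sums in a set of size $KN$. We show
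that deleting at most $\ee N$ elements from each set leaves a complete sumset of
size $O((K/\ee)^{1/h}KN)$, provided that $1/\delta$ exceeds an $(h-1)$-fold
exponential of a power of $K/\ee$. Thus the doubling exponent can be brought
arbitrarily close to $1$ with a tower whose height is independent of $K$ and
$\ee$. We also obtain the exponent $5/3$ with quasi-polynomial bounds. In the
other direction, we show that Shao's lossless theorem, for sets of integers and
any fixed $K>2$, implies the arithmetic removal lemma in the integers with only a
polynomial change of parameters. This removes the doubly logarithmic factor from
Shao's upper bound for $\delta$.
\end{abstract}

\maketitle

\section{Introduction}

Given finite subsets $A,B$ of an abelian group $G$ and a set of pairs
$\Gamma\subset A\times B$, write
\[ A+_\Gamma B=\{a+b\colon (a,b)\in\Gamma\}. \]
The Balog--Szemer\'edi--Gowers theorem turns an upper bound for this restricted
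sumset into an upper bound for the complete sumset of two large subsets. The usual
price is a power of the doubling constant; see~\cite{RS23} for a discussion of the
exponents. We are concerned with the situation in which
\begin{equation}\label{eq:hyp}
|A|=|B|=N,\qquad |\Gamma|\geq(1-\delta)N^2,\qquad |A+_\Gamma B|\leq KN,
\end{equation}
where $\delta$ is small. Shao~\cite[Theorem 1.1]{Sha19} found that here the price
can be avoided.

\begin{nonumtheorem}[Shao]
For every $K\geq1$ and $\ee\in(0,1/2)$ there is a $\delta>0$ with the following
property. If \eqref{eq:hyp} holds, then some $A'\subset A$ and $B'\subset B$, each
of size at least $(1-\ee)N$, satisfy $|A'+B'|\leq|A+_\Gamma B|+\ee N$.
\end{nonumtheorem}

The drawback is the size of $\delta$. The proof rests on Green's arithmetic
removal lemma~\cite{Gre05}. In $\F_p^n$ with $p$ fixed this has polynomial
bounds~\cite{FL17}, but in a general group, and already in $\Z$, one has to use
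Fox's bound~\cite{Fox11}. This makes $1/\delta$ a tower of height $O(\log(K/\ee))$.
At the other extreme, counting paths of length three gives $|A'+B'|\ll K^3N$ as
soon as $\delta\ll\ee^2$; see~\cite[Lemma 2.7]{Sha19}. How close to $1$ can the
exponent of $K$ be brought with a tower of bounded height? Our main result is that
it can be brought arbitrarily close. Write $\exp_0(x)=x$ and
$\exp_{j+1}(x)=e^{\exp_j(x)}$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $G$ be an
abelian group, let $h$ be a positive integer, and let $K\geq1$ and
$\ee\in(0,1/2)$. Suppose that \eqref{eq:hyp} holds with
\[ 1/\delta\geq\exp_{h-1}\big((K/\ee)^C\big). \]
Then there are $A'\subset A$ and $B'\subset B$, each of size at least $(1-\ee)N$,
with
\[ |A'+B'|\leq C(K/\ee)^{1/h}\,|A+_\Gamma B|. \]
\end{theorem}

So one exponential gives the exponent $3/2$, two give $4/3$, and so on. No
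exponent below $2$ is possible if $\delta$ is independent of $K$
(Remark~\ref{rem:two}). However, a quasi-polynomial dependence is enough to get
below $2$.

\begin{theorem}\label{thm:quasi}
There is an absolute constant $C$ for which the following holds. Let $G$ be an
abelian group, and let $K\geq1$, $\ee\in(0,1/2)$ and $\eta\in(0,1)$. Suppose that
\eqref{eq:hyp} holds with
\[ \delta\leq\exp\big(-C\eta^{-2}\log^2(K/\ee)\big). \]
Then there are $A'\subset A$ and $B'\subset B$, each of size at least $(1-\ee)N$,
with
\[ |A'+B'|\leq C(K/\ee)^{2/3+\eta}\,|A+_\Gamma B|. \]
\end{theorem}

Taking $\eta$ of order $1/\log(K/\ee)$ gives $|A'+B'|\ll\ee^{-2/3}K^{5/3}N$ with
$\delta=\exp(-O(\log^4(K/\ee)))$.

Bollob\'as, Leader and Tiba~\cite{BLT22} used Shao's theorem to find large sumsets
among boundedly many translates of a set (see also~\cite{FLPZ22}).
Theorem~\ref{thm:main} has a consequence of the same kind.

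\begin{corollary}\label{cor:translates}
Let $A,B\subset G$ have size $N$, and let $K\geq1$ and $\ee\in(0,1/2)$. Suppose
that $|A'+B'|\geq KN$ whenever $A'\subset A$ and $B'\subset B$ have size at least
$(1-\ee)N$. Then for every positive integer $h$ there is a set $B^*\subset B$ with
\[ |B^*|\leq\exp_{h-1}\big((K/\ee)^{O(1)}\big)\quad\text{and}\quad
|A+B^*|\gg\ee^{1/(h+1)}K^{h/(h+1)}N. \]
\end{corollary}

If $\delta$ is a fixed power of $1/K$, then some power of $K$ must be lost. This
is shown by the familiar example of the lattice points in a ball.

\begin{proposition}\label{prop:ball}
For every $\kappa>0$ there are arbitrarily large $K$, and sets $A=B\subset\Z$ and
$\Gamma$ satisfying \eqref{eq:hyp} with $\delta=K^{-\kappa}$, such that
\[ |A'+B'|\geq K^{4^{-\kappa}/16}\,|A+_\Gamma B| \]
for all $A'\subset A$ and $B'\subset B$ of size at least $0.9N$.
\end{proposition}

This leaves room for a polynomial form of Theorem~\ref{thm:main}, and we expect
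one to hold.

\begin{conjecture}
In Theorem~\ref{thm:main} it suffices that $\delta\leq(\ee/K)^{C(h)}$, where
$C(h)$ depends only on $h$.
\end{conjecture}

We have not proved this conjecture. Nor have we improved the bounds in the
lossless theorem, which is the main quantitative question left by~\cite{Sha19}.
Our last result shows that this question is as hard as the corresponding one for
the removal lemma. The cardinality bound in Shao's theorem looks weaker than
removal, but it is enough to recover it.

\begin{theorem}\label{thm:converse}
Let $\lambda,\gamma\in(0,1]$. Suppose that Shao's theorem holds for $G=\Z$ with
$K=2+\lambda$, with $\ee=\lambda\gamma^2/600$, and with a given $\delta$. If
$A,B,C\subset\{1,\dots,M\}$ and the equation $a+b=c$ has at most $\delta M^2$
solutions in $A\times B\times C$, then all solutions can be destroyed by deleting
at most $\gamma M$ elements from each set.

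Consequently, if $K>2$ and $D=\ee^{-1}\min(K-2,1)$ is sufficiently large, then any
$\delta$ that is admissible in Shao's theorem for $G=\Z$ satisfies
\[ \delta\leq\exp\big(-c(\log D)^2\big), \]
where $c>0$ is an absolute constant.
\end{theorem}

The bound obtained in~\cite{Sha19} has an additional factor $(\log\log D)^{-2}$ in
the exponent, and its removal was left open there.

To prove Theorem~\ref{thm:main} we bound the entropy of $X+Y$, where $X$ and $Y$
are spread over $A$ and $B$ but may be strongly dependent. Such couplings are also
studied in~\cite{GMT23,LN23}. We consider the path $U$, $U+X$, $U+X+Y$ with a
random starting point, as in the graph construction of Kr\'al', Serra and
Vena~\cite{KSV09}, and we resample $U$ inside a cell of a partition. The new pair
is so spread out that it usually lies in $\Gamma$. The entropy that its sum loses
is at most the information gained by passing to a finer partition, and the total
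information available is about $\log(K/\ee)$. This is a variant of Fox's entropy
increment~\cite{Fox11}, in the information-theoretic language of~\cite{Tao06}.
Fox's argument must continue until an increment is smaller than a constant. Here
an increment $g$ costs only a factor $O(e^g)$ in the size of the sumset, so $h$
steps are enough. For Theorem~\ref{thm:quasi} we choose $U$ among the
almost-periods of Croot and Sisask~\cite{CS10}.

\subsection*{Notation}
All constants implied by $O(\cdot)$, $\ll$ and $\gg$ are absolute. Logarithms are
natural, random variables take finitely many values, and $\ell^q$ norms are taken
with respect to counting measure.

\section{Preliminaries}

\subsection{Entropy}

We write $H$ for Shannon entropy and $I$ for mutual information, and use the chain
rule and the data processing inequality freely. We need one further standard fact.
Let $Q$ be a function of $U$, and let $k_u$ be the law of $W$ given $U=u$. Then
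for any probability distributions $\rho_q$,
\begin{equation}\label{eq:variational}
I(U;W\mid Q)\leq\E\sum_w k_U(w)\log\frac{k_U(w)}{\rho_Q(w)}.
\end{equation}
Indeed, the difference between the two sides is an average of relative entropies.

The next inequality is~\cite[Lemma 1.1(ii)]{GMT23}, applied to $X$ and $-Y$.

\begin{lemma}\label{lem:gmt}
Let $X,Y$ be $G$-valued random variables with any joint distribution, and let
$X_1,Y_1$ be independent random variables with the laws of $X,Y$. Then
\[ H(X+Y)\leq3H(X_1+Y_1)-H(X)-H(Y). \]
\end{lemma}

\subsection{Passing to sets with small doubling}\label{sec:setup}

Until the end of Section~\ref{sec:quasi} we assume \eqref{eq:hyp}, and put
\[ L=K/\ee>2,\qquad \beta=4/\ee,\qquad R=A+_\Gamma B,\qquad r=\log|R|. \]
The hypotheses of Theorems~\ref{thm:main} and~\ref{thm:quasi} allow us to assume
that $\delta\leq\ee^2/100$. Some row of $\Gamma$ has at least $N/2$ elements, so
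$|R|\geq N/2$.

By~\cite[Lemma 2.7]{Sha19} there are $A_0\subset A$ and $B_0\subset B$ with
\[ |A_0|,|B_0|\geq(1-\delta^{1/2})N\geq(1-\ee/2)N,\qquad |A_0+B_0|\leq2K^3N. \]
Let $\Sigma$ be the set of all sums $\pm z_1\pm\dots\pm z_j$ with $1\leq j\leq6$
and $z_i\in A_0\cup B_0$. By the standard sumset
inequalities~\cite[Corollary 2.24]{TV06},
\[ |\Sigma|\leq\sigma N\qquad\text{for some }1\leq\sigma\leq L^{O(1)}. \]

\begin{lemma}\label{lem:concentration}
If $Z$ takes values in $\Sigma$, then
\[ H(Z)\leq r+\log2+\Pr(Z\notin R)\log(2\sigma). \]
In particular, if $\Pr(Z\notin R)\leq2/L$ then $H(Z)\leq r+O(1)$.
\end{lemma}

\begin{proof}
Condition on whether $Z\in R$, and use $|\Sigma|\leq2\sigma|R|$.
\end{proof}

\subsection{From sumsets to random variables}

Call a random pair $(X,Y)\in A_0\times B_0$ \emph{spread} if
$\Pr(X=a)\leq\beta/N$ and $\Pr(Y=b)\leq\beta/N$ for all $a,b$. Nothing is assumed
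about the dependence between $X$ and $Y$. For a spread pair we have
\begin{equation}\label{eq:budget}
r-H(X)\leq\log(4L),\qquad r-H(Y)\leq\log(4L).
\end{equation}

\begin{lemma}\label{lem:coupling}
Let $M\geq N/2$. If $H(X+Y)\leq\log M$ for every spread pair, then there are
$A'\subset A$ and $B'\subset B$, each of size at least $(1-\ee)N$, with
$|A'+B'|\leq M$.
\end{lemma}

\begin{proof}
Put $\Delta=\lceil2M/(\ee N)\rceil$. Let $E\subset A_0\times B_0$ be a maximal set
of pairs with distinct sums in which no first coordinate and no second coordinate
occurs more than $\Delta$ times. If $|E|>M$, then a uniformly random element of
$E$ is spread, because $\Delta/M\leq\beta/N$, and its sum has entropy
$\log|E|>\log M$. Hence $|E|\leq M$.

Form $A'$ and $B'$ by deleting from $A_0$ and $B_0$ the coordinates that occur
exactly $\Delta$ times. Each set loses at most $M/\Delta\leq\ee N/2$ elements. By
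maximality, every element of $A'+B'$ is the sum of a pair in $E$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:translates}}

Fix a spread pair $(X,Y)$ and a nonempty subset $S$ of $A_0$ or of $B_0$. Let $U$
be uniform on $S$ and independent of $(X,Y)$, and put
\[ V=U+X,\qquad W=V+Y. \]
Both $V$ and $W$ take values in $\Sigma$.

Let $\cP$ be a partition of $S$, and let $P$ be the cell containing $U$. Given
$(P,V)$, let $U'$ be a new sample from the conditional law of $U$, conditionally
independent of $(U,X,Y)$. Then $U'\in P$, the pair $(U',V)$ has the same law as
$(U,V)$, and $U'$ and $W$ are conditionally independent given $(P,V)$. Put
\[ X'=V-U',\qquad m=\frac{|\cP|N}{|S|}\geq1,\qquad \tau=\frac1{Lm},\qquad
\Lambda=\frac{\beta\sigma m}{\tau}\leq(Lm)^{O(1)}. \]

For a cell $p\in\cP$ and $v\in\Sigma$, call $(p,v)$ \emph{light} if
$\Pr(P=p,V=v)<\tau/(|\cP|\sigma N)$, and \emph{heavy} otherwise. The probability
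that $(P,V)$ is light is at most $\tau$. Since $U$ is uniform and independent of
$(X,Y)$, both $\Pr(X=a,V=v)$ and $\Pr(Y=b,V=v)$ are at most $\beta/(N|S|)$.
Therefore, for heavy $(p,v)$,
\begin{equation}\label{eq:heavy}
\Pr(X=a\mid P=p,V=v)\leq\frac{\Lambda}{N},\qquad
\Pr(Y=b\mid P=p,V=v)\leq\frac{\Lambda}{N}.
\end{equation}

\begin{lemma}\label{lem:resample}
There is an absolute constant $C_0$ such that if $\delta\leq(Lm)^{-C_0}$, then
\[ H(X+Y)\leq r+I(U';W\mid P)+O(1). \]
In particular, $H(X+Y)\leq r+I(U;V\mid P)+O(1)$.
\end{lemma}

\begin{proof}
Given $(P,V)$, the variable $X'$ has the conditional law of $X$ and is independent
of $Y$. So by \eqref{eq:heavy},
\[ \Pr\big(X'=a,\ Y=b,\ (P,V)\text{ is heavy}\big)
\leq\frac{\Lambda}{N}\Pr(Y=b)\leq\frac{\beta\Lambda}{N^2}. \]
It follows that $\Pr((X',Y)\notin\Gamma)\leq\tau+\beta\Lambda\delta\leq2/L$ if
$C_0$ is large enough. Lemma~\ref{lem:concentration} now gives
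$H(X'+Y)\leq r+O(1)$.

Since $W-U=X+Y$ is independent of $U$, and $P$ is a function of $U$, we have
\[ H(U)+H(X+Y)=H(U,W)\leq H(P,W)+H(U\mid P). \]
Since $W-U'=X'+Y$, and $(U',P)$ has the same law as $(U,P)$, we also have
\[ H(U)+H(X'+Y)\geq H(U',W)=H(P,W)+H(U\mid P)-I(U';W\mid P). \]
Subtracting gives $H(X+Y)\leq H(X'+Y)+I(U';W\mid P)$, which proves the first
claim. The second follows because
$I(U';W\mid P)\leq I(U';V\mid P)=I(U;V\mid P)$ by data processing.
\end{proof}

Next we show that a partition of bounded size captures the error term in
Lemma~\ref{lem:resample}. This is a one-sided relative of the weak regularity
lemma of Frieze and Kannan~\cite{FK99}, and we prove it by sampling.

\begin{lemma}\label{lem:refine}
There is a refinement $\cQ$ of $\cP$ with $|\cQ|\leq|\cP|\exp((Lm)^{O(1)})$ such
that, if $Q$ denotes the cell of $\cQ$ containing $U$, then
\[ I(U';W\mid P)\leq I(Q;V)-I(P;V)+O(1). \]
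\end{lemma}

\begin{proof}
For any refinement $\cQ$, let $Q'$ be the cell containing $U'$. Then
\[ I(U';W\mid P)=I(Q';W\mid P)+I(U';W\mid Q'). \]
By data processing, the first term on the right is at most
$I(Q';V\mid P)=I(Q;V)-I(P;V)$. It remains to choose $\cQ$ so that the second term
is $O(1)$.

Let $T=\Sigma\times\{0,1\}$. Define $W^*\in T$ to be $(W,0)$ if $(P,V)$ is heavy
and $(V,1)$ if it is light. In either case, the law of $W$ given $(U',W^*)$
depends only on $(P,W^*)$. Hence $I(U';W\mid Q')\leq I(U';W^*\mid Q')$.

Let $\mu$ be the law of $X$. Put $\nu_{p,v}(w)=\Pr(W=w\mid P=p,V=v)$ if $(p,v)$ is
heavy, and $\nu_{p,v}=0$ otherwise. By \eqref{eq:heavy} we have
$\nu_{p,v}\leq\Lambda/N$. For $u$ in the cell $p$, the law $k_u$ of $W^*$ given
$U'=u$ is
\[ k_u(w,0)=\sum_{v\in\Sigma}\mu(v-u)\nu_{p,v}(w),\qquad
k_u(v,1)=\mu(v-u)1_{(p,v)\text{ light}}. \]
Thus $k_u\leq\Lambda/N$ everywhere, and the mass of $k_{U'}$ on
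$\Sigma\times\{1\}$ has expectation at most $\tau$.

Let $t=\lceil(\sigma^2\beta\Lambda/\tau)^2\rceil$, and choose $v_1,\dots,v_t$
independently and uniformly from $\Sigma$. For each $u\in p$ and $w\in\Sigma$, the
quantity
\begin{equation}\label{eq:sample}
\frac{|\Sigma|}{t}\sum_{i=1}^t\mu(v_i-u)\nu_{p,v_i}(w)
\end{equation}
has mean $k_u(w,0)$ and standard deviation at most
$\sigma\beta\Lambda/(N\sqrt t)$. Summing over $w$, we see that its expected
$\ell^1$ distance from $k_u(\cdot,0)$ is at most $\tau$. Fix $v_1,\dots,v_t$ for
which this distance, averaged over $u\in S$, is at most $\tau$.

Now round each $\mu(v_i-u)$ down to a multiple of $\tau/|\Sigma|$. This changes
\eqref{eq:sample} by at most $\tau$ in $\ell^1$, and each rounded number has at
most $\sigma\beta/\tau+1$ possible values. Put two elements of $S$ in the same
cell of $\cQ$ if they lie in the same cell of $\cP$ and have the same $t$ rounded
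numbers. Then
\[ |\cQ|\leq|\cP|(\sigma\beta/\tau+1)^t\leq|\cP|\exp\big((Lm)^{O(1)}\big). \]
The rounded version of \eqref{eq:sample} depends only on the cell $q\in\cQ$
containing $u$. Regard it as a function $g_q\geq0$ on $T$ that vanishes on
$\Sigma\times\{1\}$. We have shown that
\[ \E\|k_{U'}-g_{Q'}\|_1\leq3\tau. \]

Finally, apply \eqref{eq:variational} with $\rho_q=(g_q+1/|T|)/(\|g_q\|_1+1)$. Fix
$u\in q$ and write $e=\|k_u-g_q\|_1$, so that $\|g_q\|_1+1\leq2+e$. At points where
$k_u\leq2g_q$ we have $k_u/\rho_q\leq2(2+e)$. The remaining points have
$k_u$-mass at most $2e$, and at those points
$k_u/\rho_q\leq k_u|T|(2+e)\leq2\sigma\Lambda(2+e)$. Therefore
\[ \sum_{T}k_u\log\frac{k_u}{\rho_q}\leq\log(4+2e)+2e\log(\sigma\Lambda). \]
Averaging over $u$, we obtain
\[ I(U';W^*\mid Q')\leq\log(4+6\tau)+6\tau\log(\sigma\Lambda). \]
This is $O(1)$, because $\tau=1/(Lm)$ and $\sigma\Lambda\leq(Lm)^{O(1)}$.
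\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(X,Y)$ be a spread pair, and take $S=B_0$. Let $\cP_0=\{B_0\}$. For
$1\leq j\leq h-1$, let $\cP_j$ be the refinement of $\cP_{j-1}$ given by
Lemma~\ref{lem:refine}. Let $\cP_h$ be the partition into singletons. Write $P_j$
for the cell of $\cP_j$ containing $U$.

We first check that Lemma~\ref{lem:resample} applies to $\cP_0,\dots,\cP_{h-1}$.
Put $y_j=L|\cP_j|N/|B_0|\geq2$. Then $y_0\leq2L$, and
$y_{j+1}\leq\exp(y_j^{C_1})$ for $j\leq h-2$, where $C_1\geq\max(C_0,1)$ is an
absolute constant. The numbers $z_j=2C_1y_j^{C_1}$ therefore satisfy
$z_0\leq L^{O(1)}$ and $z_{j+1}\leq e^{z_j}$. If $C$ is large enough, then for
$j\leq h-1$ we have
\[ y_j^{C_0}\leq z_j\leq\exp_{h-1}(L^C)\leq1/\delta, \]
as required.

It follows that for $0\leq j\leq h-1$,
\[ H(X+Y)\leq r+I(P_{j+1};V)-I(P_j;V)+O(1). \]
For $j\leq h-2$ this comes from Lemmas~\ref{lem:resample} and~\ref{lem:refine},
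and for $j=h-1$ it is the second claim of Lemma~\ref{lem:resample}. Averaging over
$j$ gives
\[ H(X+Y)\leq r+\frac1hI(U;V)+O(1). \]

Since $X$ and $U$ are independent, $\Pr((X,U)\notin\Gamma)\leq2\beta\delta\leq1/L$.
So $H(V)\leq r+O(1)$ by Lemma~\ref{lem:concentration}, and \eqref{eq:budget} gives
\[ I(U;V)=H(V)-H(X)\leq\log L+O(1). \]
Thus $H(X+Y)\leq r+h^{-1}\log L+O(1)$ for every spread pair. The theorem now
follows from Lemma~\ref{lem:coupling}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:translates}]
Let $1/\delta=\exp_{h-1}((K/\ee)^C)$, with $C$ as in Theorem~\ref{thm:main}. Start
with a one-element set $B^*\subset B$. As long as $|A+B^*|<KN$ and there is a
$b\in B$ for which $A+b$ has at least $\delta N$ elements outside $A+B^*$, add such
a $b$ to $B^*$. The process stops with $|B^*|\leq K/\delta+1$, which is within the
stated bound.

Write $|A+B^*|=K'N$. If $K'\geq K$ we are done. Otherwise the set
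$\Gamma=\{(a,b)\in A\times B\colon a+b\in A+B^*\}$ has at least $(1-\delta)N^2$
elements. Theorem~\ref{thm:main}, applied with $K'$ in place of $K$, gives
$K\leq C(K'/\ee)^{1/h}K'$. This rearranges to the required inequality.
\end{proof}

\section{Quasi-polynomial bounds: Proof of Theorem~\ref{thm:quasi}}\label{sec:quasi}

We shall use Lemma~\ref{lem:resample} with the trivial partition, but with $S$
consisting of almost-periods. The following lemma is a weighted form of the
argument of Croot and Sisask~\cite{CS10}, applied to the indicator of a sumset as
in Sanders~\cite{San12}. We include the proof because of the weights.

\begin{lemma}\label{lem:periods}
Let $(X,Y)$ be a spread pair, let $X_1,Y_1$ be independent with the laws of $X,Y$,
and let $\xi\in(0,1)$. There is a set $S\subset B_0$ with
$|S|\geq N\exp(-O(\xi^{-2}\log^2L))$ such that, for all $s,s',s_0\in S$,
\[ \Pr(X_1+Y_1+s+s'-2s_0\notin R)\leq\beta^2\delta+\xi. \]
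\end{lemma}

\begin{proof}
Let $R_0=R\cap(A_0+B_0)$, and let $t$ be a positive integer to be chosen. For
$z\in G$ and $x=(x_1,\dots,x_t)\in G^t$, put
\[ f(z)=\Pr(X+z\in R_0),\qquad f_x(z)=\frac1t\sum_{i=1}^t1_{R_0}(x_i+z). \]
If $x\in A_0^t$, then both functions are supported in $R_0-A_0\subset\Sigma$.

Let $q\geq2$ be an integer with $\log(\beta\sigma)\leq q\ll\log L$. Choose
$x_1,\dots,x_t$ independently with the law of $X$. By Hoeffding's inequality,
$\E|f_x(z)-f(z)|^q\leq(C_2q/t)^{q/2}$ for each $z$, where $C_2$ is absolute. Hence,
with probability at least $1/2$,
\[ \|f_x-f\|_q\leq\omega:=(2\sigma N)^{1/q}(C_2q/t)^{1/2}. \]
Call $x\in A_0^t$ \emph{good} if it satisfies this inequality. Each tuple has
probability at most $(\beta/N)^t$, so there are at least $\frac12(N/\beta)^t$ good
tuples.

For good $x$ and $s\in B_0$, the tuple $x+(s,\dots,s)$ lies in $\Sigma^t$. By the
pigeonhole principle there is a $y\in\Sigma^t$ for which the set
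\[ S=\{s\in B_0\colon y-(s,\dots,s)\text{ is good}\} \]
has size at least $\frac12|B_0|(\beta\sigma)^{-t}$. For $s\in S$ we have
$\|f_y-f(\cdot+s)\|_q\leq\omega$. So $\|f(\cdot+s-s_0)-f\|_q\leq2\omega$ for
$s,s_0\in S$, and hence
\[ \|f(\cdot+s+s'-2s_0)-f\|_q\leq4\omega \]
for $s,s',s_0\in S$. By H\"older's inequality,
\[ \E\,|f(Y+s+s'-2s_0)-f(Y)|\leq4\omega(\beta/N)^{1/q}\ll(q/t)^{1/2}. \]
The left side is therefore at most $\xi$ for a suitable $t\ll\xi^{-2}\log L$, and
this choice gives the stated bound for $|S|$. To finish, note that
\[ \E f(Y)=\Pr(X_1+Y_1\in R_0)\geq\Pr((X_1,Y_1)\in\Gamma)\geq1-\beta^2\delta.
\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Let $(X,Y)$ be a spread pair. Choose $\xi\in(0,1)$ with $\xi\gg\eta$ and
$\xi\log(2\sigma)\leq\eta\log L$, and let $S$ be given by Lemma~\ref{lem:periods}.
Let $U_1,U_2$ be uniform on $S$, independent of each other and of
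$(X,Y,X_1,Y_1)$.

For the trivial partition of $S$ we have $\log(Lm)\ll\eta^{-2}\log^2L$. So
Lemma~\ref{lem:resample} applies if $C$ is large enough, and it gives
\begin{equation}\label{eq:one}
H(X+Y)\leq r+H(X+U_1)-H(X)+O(1).
\end{equation}
That lemma allows $S$ to lie in either $A_0$ or $B_0$, so we may also interchange
the roles of $X$ and $Y$. This gives
\begin{equation}\label{eq:two}
H(X+Y)\leq r+H(Y+U_2)-H(Y)+O(1).
\end{equation}

Fix $s_0\in S$. The variable $X_1+Y_1+U_1+U_2-2s_0$ takes values in $\Sigma$, so
Lemmas~\ref{lem:concentration} and~\ref{lem:periods} show that
\[ H(X_1+U_1+Y_1+U_2)\leq r+\eta\log L+O(1). \]
Adding an independent variable does not decrease entropy, so $H(X+Y)$ is at most
$H(X+U_1+Y+U_2)$. Applying Lemma~\ref{lem:gmt} to $X+U_1$ and $Y+U_2$, we deduce
that
\begin{equation}\label{eq:three}
H(X+Y)\leq3r+3\eta\log L-H(X+U_1)-H(Y+U_2)+O(1).
\end{equation}

When \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} are added, the terms
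involving $U_1$ and $U_2$ cancel. Using \eqref{eq:budget}, we get
\begin{align*}
3H(X+Y)&\leq5r-H(X)-H(Y)+3\eta\log L+O(1)\\
&\leq3r+(2+3\eta)\log L+O(1).
\end{align*}
The theorem follows from Lemma~\ref{lem:coupling}.
\end{proof}

\section{Obstructions: Proof of Proposition~\ref{prop:ball} and
Theorem~\ref{thm:converse}}

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
It suffices to work in $\Z^d$. For a finite subset of $\Z^d$, the map
$x\mapsto\sum_ix_in^i$ preserves all the cardinalities in question once $n$ is
large.

Let $\theta=4^{-\kappa}/8$, let $d$ be large in terms of $\kappa$, and put $K=2^d$.
Let $A=B$ be the set of lattice points in the Euclidean ball of radius $\rho$ about
the origin. The terms $o(1)$ below refer to $\rho\to\infty$ with $d$ fixed. Let
\[ \Gamma=\{(a,b)\in A\times B\colon\|a-b\|^2\geq4\theta\rho^2\}. \]
The proportion of pairs outside $\Gamma$ is at most
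$(1+o(1))(4\theta)^{d/2}\leq K^{-\kappa}$. By the parallelogram law,
$\|a+b\|^2\leq4(1-\theta)\rho^2$ for $(a,b)\in\Gamma$. Hence
\[ |A+_\Gamma B|\leq(1+o(1))\,2^d(1-\theta)^{d/2}N\leq KN. \]

Now let $A',B'\subset A$ have size at least $0.9N$. For each $u\in\{0,1\}^d$, at
least $(0.8-o(1))N$ elements $a\in A'$ satisfy $a+u\in B'$. The sums $2a+u$ are
all distinct, so
\begin{equation}\label{eq:ball}
|A'+B'|\geq0.7\cdot2^dN.
\end{equation}
Therefore $|A'+B'|/|A+_\Gamma B|\geq0.6\,e^{\theta d/2}\geq K^{\theta/2}$, since
$d$ is large.
\end{proof}

\begin{remark}\label{rem:two}
Fix $\delta,\alpha>0$ and let $d$ be large. All but a proportion $\delta$ of the
pairs of points in the ball satisfy $\|a+b\|^2\leq(2+\alpha)\rho^2$. So
\eqref{eq:hyp} holds with $K=2(2+\alpha)^{d/2}$ when $\rho$ is large. Comparing
with \eqref{eq:ball}, we see that an exponent below $2$ requires $\delta$ to tend
to zero with $K$.
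\end{remark}

For Theorem~\ref{thm:converse} we apply Shao's theorem repeatedly. If the
solutions of $a+b=c$ cannot be destroyed, then each application shrinks the sumset
by much more than it shrinks the summands. This cannot continue for long.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take a maximal family of solutions with distinct values of $a$, distinct values of
$b$ and distinct values of $c$. If it has at most $\gamma M$ members, then deleting
their coordinates destroys all solutions. Suppose, for a contradiction, that it has
more than $\gamma M$ members.

Let $T=\lceil6/\lambda\rceil\leq7/\lambda$. Enlarge $A$ and $B$, using integers
from $(M,TM]$, to sets $A_0$ and $B_0$ of size exactly $(T-1)M$. This creates no
new solutions. Let $J=\lfloor20/\gamma\rfloor+1\leq21/\gamma$. We construct
decreasing sequences $A_j,B_j$ for $j\leq J$, with $|A_j|=|B_j|=N_j$, such that for
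$j<J$,
\begin{equation}\label{eq:steps}
N_{j+1}\geq N_j-\ee TM,\qquad |A_{j+1}+B_{j+1}|\leq|A_j+B_j|-\gamma M/4.
\end{equation}
Here $\ee TM\leq7\gamma^2M/600$. So in $J$ steps each set loses at most
$\gamma M/4$ elements, and in particular $N_j\geq(T-2)M\geq M$ throughout.

Suppose that $A_j$ and $B_j$ have been constructed, and let
\[ \Gamma=\{(a,b)\in A_j\times B_j\colon a+b\notin C\}. \]
This omits at most $\delta M^2\leq\delta N_j^2$ pairs. At least $\gamma M/2$
members of our family lie in $A_j\times B_j\times C$, and they have distinct sums.
Hence
\[ |A_j+_\Gamma B_j|\leq|A_j+B_j|-\gamma M/2. \]
Moreover $|A_j+B_j|\leq2TM\leq(2+\lambda)N_j$, because $\lambda T\geq4+2\lambda$.
Apply Shao's theorem, and then trim the larger of the two resulting sets so that
their sizes agree. Since $\ee N_j\leq\ee TM\leq\gamma M/4$, this gives $A_{j+1}$
and $B_{j+1}$ satisfying \eqref{eq:steps}.

After $J$ steps we have $|A_J+B_J|\leq2TM-J\gamma M/4<2TM-5M$. But these are sets
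of integers, so
\[ |A_J+B_J|\geq2N_J-1\geq2TM-5M. \]
This contradiction proves the first claim.

For the second claim, put $\lambda=\min(K-2,1)$ and $\gamma=(600/D)^{1/2}$, so that
$\ee=\lambda\gamma^2/600$. Any $\delta$ that is admissible for $K$ is admissible
for $2+\lambda$. Let $M=\lceil\exp(c(\log D)^2)\rceil$. Behrend's
construction~\cite{Beh46} gives a set $S\subset[1,M/2]$ with no nontrivial
three-term progression and with $|S|\geq M\exp(-O(\sqrt{\log M}))$. If $c$ is small
and $D$ is large, then $|S|>3\gamma M$.

Take $A=B=S$ and $C=\{2s\colon s\in S\}$. The only solutions are the $|S|$ triples
$(s,s,2s)$, and these cannot all be destroyed by deleting at most $\gamma M$
elements from each set. By the first claim, $\delta M^2<|S|\leq M$. Hence
$\delta<1/M$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beh46} F. A. Behrend, \emph{On sets of integers which contain no three
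terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32}
(1946), 331--332.

\bibitem{BLT22} B. Bollob\'as, I. Leader and M. Tiba, \emph{Large sumsets from
small subsets}, arXiv:2204.07559.

\bibitem{CS10} E. Croot and O. Sisask, \emph{A probabilistic technique for finding
almost-periods of convolutions}, Geom. Funct. Anal. \textbf{20} (2010),
1367--1396.

\bibitem{Fox11} J. Fox, \emph{A new proof of the graph removal lemma}, Ann. of
Math. \textbf{174} (2011), 561--579.

\bibitem{FL17} J. Fox and L. M. Lov\'asz, \emph{A tight bound for Green's
arithmetic triangle removal lemma in vector spaces}, Adv. Math. \textbf{321}
(2017), 287--297.

\bibitem{FLPZ22} J. Fox, S. Luo, H. T. Pham and Y. Zhou, \emph{Small subsets with
large sumset: beyond the Cauchy--Davenport bound}, arXiv:2210.07196.

\bibitem{FK99} A. Frieze and R. Kannan, \emph{Quick approximation to matrices and
applications}, Combinatorica \textbf{19} (1999), 175--220.

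\bibitem{Gre05} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian
groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.

\bibitem{GMT23} B. Green, F. Manners and T. Tao, \emph{Sumsets and entropy
revisited}, arXiv:2306.13403.

\bibitem{KSV09} D. Kr\'al', O. Serra and L. Vena, \emph{A combinatorial proof of
the removal lemma for groups}, J. Combin. Theory Ser. A \textbf{116} (2009),
971--978.

\bibitem{LN23} C. W. Lau and C. Nair, \emph{Information inequalities via ideas from
additive combinatorics}, arXiv:2312.11017.

\bibitem{RS23} C. Reiher and T. Schoen, \emph{Note on the theorem of Balog,
Szemer\'edi, and Gowers}, arXiv:2308.10245.

\bibitem{San12} T. Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE
\textbf{5} (2012), 627--655.

\bibitem{Sha19} X. Shao, \emph{On an almost all version of the
Balog--Szemer\'edi--Gowers theorem}, Discrete Analysis 2019:12, 18 pp.

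\bibitem{Tao06} T. Tao, \emph{Szemer\'edi's regularity lemma revisited}, Contrib.
Discrete Math. \textbf{1} (2006), 8--28.

\bibitem{TV06} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge
University Press, 2006.

\end{thebibliography}

\end{document}
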